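\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{cora}{Corollary A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Polynomial Dehn functions in right-angled Artin groups]{A short construction of subgroups of right-angled Artin groups with polynomial Dehn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Brady and Soroko that right-angled Artin groups contain free-by-cyclic groups with monodromy of any polynomial growth rate, and finitely presented groups with Dehn function of any polynomial degree. The proof uses a family of square complexes whose vertex links are symmetric enough that an abelian cover maps directly to a Salvetti complex.
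\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The work of Haglund and Wise~\cite{HW} and of Agol~\cite{Agol} has placed many familiar groups, up to finite index, inside right-angled Artin groups (RAAGs). This makes it natural to ask how varied the subgroups of RAAGs can be. We consider two instances of this problem.

The first concerns free-by-cyclic groups. The hyperbolic ones are virtually special, by Hagen and Wise~\cite{HagW} together with~\cite{Agol}. When the monodromy grows polynomially the situation is mixed. Gersten's group~\cite{Ger} does not virtually embed in a RAAG, whereas Wu and Ye~\cite{WY} prove virtual specialness for CAT(0) free-by-cyclic tubular groups with one vertex. Brady and Soroko~\cite{BS} showed that virtually special examples exist in every degree of growth, and their examples are an ingredient in the distortion results of Goswami and Verma~\cite{GV}. We prove their theorem in the following form.

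\begin{thma}
Let $k\ge1$ and $r\ge 2k$. The free group $F_r$ has an automorphism $\phi$ with $\gr_\phi(n)\sim n^k$ whose mapping torus $M_{k,r}=F_r\rtimes_\phi\Z$ is virtually special. More precisely, a subgroup of index $2^k$ in $M_{k,r}$ is the fundamental group of a compact special square complex.
\end{thma}

Theorem~A of~\cite{BS} asserts that such groups exist for $(k,r)=(m,2m)$ and $(k,r)=(m-1,2m-1)$, with $m$ even. We obtain these cases, and the others, from different presentations than those used there.

\begin{cora}
Every function $n^k$ with $k\ge1$ is $\sim$ equivalent to the growth function of the monodromy of a free-by-cyclic subgroup of a RAAG. The RAAG can be chosen $2$--dimensional, with $4k$ generators.
\end{cora}

The second instance concerns Dehn functions. Finitely presented Bestvina--Brady groups satisfy a quartic isoperimetric inequality~\cite{Dison}, and their Dehn functions have now been classified~\cite{CGM}. Bridson~\cite{BriMRL} found a finitely presented subgroup of a RAAG with exponential Dehn function. That all polynomial degrees occur is Theorem~B of~\cite{BS}, which we recover with a bound on the ambient group.

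\begin{thmb}
Every function $n^d$ with $d\ge1$ is $\simeq$ equivalent to the Dehn function of a finitely presented subgroup of a RAAG. For $d\ge3$ the RAAG can be chosen $3$--dimensional, with $4d-6$ generators.
\end{thmb}

The plan of the proof is that of~\cite{BS}: build a tower of HNN extensions along cyclic subgroups, pass to a finite special cover, and take a double along the fiber. The new ingredient is the tower. Each intermediate level has \emph{two} stable letters $x_i,y_i$, which satisfy the same relation, and the next level conjugates one of them to the other. This has two effects.

First, exchanging $x_i$ with $y_i$ extends to a symmetry of the vertex link, and these symmetries commute. They give both the finite cover and its map to a Salvetti complex. This replaces the inductively defined permutation representation of~\cite{BS}, the analysis of hyperplanes, and the further cover supplied by the theory of VH-complexes. Second, the length of $y_i^nx_i^{-n}$ in the fiber satisfies an exact one-line recursion, which gives the growth. We also do without the Morse theory, combings and growth theorem of Levitt used in~\cite{BS}. Besides van Kampen's lemma and the quasi-isometry invariance of Dehn functions, the only outside result needed is the local isometry criterion, Theorem~\ref{thm:loc}.

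Several ideas are borrowed. Letting a stable letter act as a finite-order symmetry of a defining graph is the method of Hsu and Leary~\cite{HL}; see also~\cite{DJ}. Dani and Thomas~\cite{DT} compared the hydra groups of~\cite{DR} with the right-angled Coxeter groups defined by their vertex links, and our choice of defining graph was suggested by their examples. Our smallest group, $M_{1,2}$, is that of Burns, Karrass and Solitar~\cite{BKS}, which Niblo and Wise~\cite{NW} virtually embedded in a RAAG. The embedding of the double and the lower bound for its Dehn function are due to Bridson~\cite{BriPoly}, and the matching upper bound is in~\cite{BS}; we include direct proofs.

\medskip
Section~\ref{sec:growth} isolates the two growth estimates we need, and section~\ref{sec:double} shows that they determine the Dehn function of the double. Section~\ref{sec:cube} states the local isometry criterion. The groups are defined in section~\ref{sec:groups} and their special covers are built in section~\ref{sec:cover}. The theorems are deduced in section~\ref{sec:main}, using the growth computation of section~\ref{sec:phi}. Section~\ref{sec:open} has two questions.

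\section{Preliminaries on growth}\label{sec:growth}

For functions $f,g\colon\mathbb N\to[0,\infty)$, write $f\sim g$ if, for some constant $A$ and all $n$, we have $f(n)\le Ag(n)+A$ and $g(n)\le Af(n)+A$. Write $f\simeq g$ if, for some positive integer $A$ and all $n$, we have $f(n)\le Ag(An+A)+An+A$ and the same with $f$ and $g$ exchanged.

Let $F$ be a free group with a finite basis $\B$, and let $|g|$ be the length of the reduced word for $g\in F$. The \emph{growth function} of an automorphism $\phi$ of $F$ is
\[
\gr_\phi(n)=\max_{b\in\B}|\phi^n(b)|.
\]

\begin{defi}
Let $k\ge1$. We say that $\phi$ \emph{has degree $k$} if there are constants $C,c>0$ and an element $v\in F$ such that
\begin{align}
|\phi^n(g)|&\le C\,|g|\,(1+|n|)^k &&\text{for all $g\in F$ and $n\in\Z$,}\tag{U}\label{U}\\
|\phi^n(v^p)|&\ge c\,p\,\tbinom nk &&\text{for all $n,p\ge1$.}\tag{L}\label{L}
\end{align}
\end{defi}

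\begin{lem}\label{lem:deg}
Suppose that $\phi$ has degree $k$. Then $\gr_\phi(n)\sim n^k$. If $N\le F$ has finite index and $\phi(N)=N$, then $\phi|_N$ has degree $k$ with respect to any basis of $N$.
\end{lem}

\begin{proof}
Condition \eqref{U} bounds $\gr_\phi$ from above, and \eqref{L} gives $c\binom nk\le|\phi^n(v)|\le|v|\gr_\phi(n)$. As $N$ has finite index, the word lengths of $N$ and $F$ agree on $N$ up to a bounded factor. So \eqref{U} passes to $N$, and so does \eqref{L} once $v$ is replaced by a positive power lying in $N$.
\end{proof}

\section{The Dehn function of the double}\label{sec:double}

Given a finite presentation, the \emph{area} of a word representing the identity is the least number of relations needed to reduce it to the empty word, free reductions and expansions being costless. Equivalently, it is the least number of $2$--cells in a van Kampen diagram for the word. The \emph{Dehn function} $\delta(n)$ is the largest area of such a word of length at most $n$. Its $\simeq$ class depends only on the group; see~\cite{BriChap} for these facts.

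Let $N$ be free with finite basis $\B$, let $\psi$ be an automorphism of $N$, and put $H=N\rtimes_\psi\la t\ra$. Define
\[
D=\la\,\B,t,z\mid tbt^{-1}=\psi(b),\ \ t^{-1}bt=\psi^{-1}(b),\ \ zb=bz\quad(b\in\B)\,\ra .
\]
The second family of relations is redundant but convenient. We have $D=N\rtimes F(t,z)$, and using the basis $t,tz$ of $F(t,z)$ identifies $D$ with the double $H*_NH$.

\begin{prop}\label{prop:double}
The group $D$ embeds in $H\times F_2$. If $\psi$ has degree $k$, then $\delta_D(n)\simeq n^{k+2}$.
\end{prop}

\begin{proof}
Killing $z$ gives a map $D\to H$ which is injective on $N$. Killing $N$ gives a map $D\to F(t,z)$ with kernel $N$. Together they embed $D$ in $H\times F(t,z)$.

\emph{Upper bound.} Call $t^{\pm1}$ and $z^{\pm1}$ stable letters. If $s$ is a stable letter and $g$ is a reduced word in $\B$, then $|g|$ relations turn $sg$ into $g's$, where $g'$ is the reduced word for $sgs^{-1}$. Let $W$ be a word of length at most $n$ which is trivial in $D$. Take its letters $b\in\B^{\pm1}$ in order from left to right, and move each past all the stable letters to its left. At every stage the word being moved is $\psi^j(b)$ for some $|j|\le n$. There are at most $n^2$ steps, and by \eqref{U} each uses at most $C(1+n)^k$ relations. We end with a word in $\B$ followed by a word in $t,z$, and both are freely trivial because $D=N\rtimes F(t,z)$. Hence $\delta_D(n)\le Cn^2(1+n)^k$.

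\emph{Lower bound.} Take $v$ as in \eqref{L}, and consider the words
\[
Y=t^nv^nt^{-n},\qquad W=z^nYz^{-n}Y^{-1}.
\]
Since $Y$ represents $\psi^n(v^n)\in N$, the word $W$ is trivial in $D$. Its length is at most $(6+2|v|)n$. In a van Kampen diagram for $W$, the cells $zb=bz$ fit together along their $z$--edges into corridors, which do not cross. These corridors pair the $n$ letters $z$ of $W$ with its $n$ letters $z^{-1}$, necessarily in a nested way. So for each $0\le j<n$ there is a corridor with one side joining the endpoints of the boundary arc $z^jYz^{-j}$. That side is a word in $\B$ representing $\psi^n(v^n)$. By \eqref{L}, the corridor has at least $cn\binom nk$ cells. Thus $W$ has area at least $cn^2\binom nk$.
\end{proof}

\section{Cube complexes}\label{sec:cube}

Let $\Delta$ be a finite simplicial graph without triangles. The RAAG $A(\Delta)$ has a generator for each vertex of $\Delta$ and a commutation relation for each edge. Its presentation complex is the \emph{Salvetti complex} $\Sigma_\Delta$, a non-positively curved square complex with one vertex. The link of that vertex is a simplicial graph whose vertices are the two ends of each loop of $\Sigma_\Delta$. Two ends are adjacent exactly when their loops correspond to adjacent vertices of $\Delta$.

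We use \emph{special} in the sense of Haglund and Wise~\cite{HW}, and call a group \emph{virtually special} if a subgroup of finite index is the fundamental group of a special cube complex. All we need is the following criterion.

\begin{thm}\label{thm:loc}
Let $X$ be a finite connected square complex and $f\colon X\to\Sigma_\Delta$ a combinatorial map. Suppose that $f$ carries each vertex link of $X$ isomorphically onto an induced subgraph of the link of $\Sigma_\Delta$. Then $X$ is non-positively curved and special, and $f_*\colon\pi_1(X)\to A(\Delta)$ is injective.
\end{thm}

Indeed, the links of $X$ are then simplicial graphs without triangles, and $f$ is a local isometry. Specialness is~\cite[Theorem~4.2]{HW}, and injectivity is~\cite[Proposition~II.4.14]{BH}.

\section{Groups $M_{k,r}$}\label{sec:groups}

\subsection{Definition}
Fix $k\ge1$ and $r\ge2k$. Let $S_i=\{x_i,y_i\}$ for $0\le i<k$, and let $S_k$ be a set of $r-2k+1$ further letters. The letters of $S_i$ are said to have \emph{level} $i$. There are $r+1$ letters in all. Define
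\[
M=M_{k,r}=\big\la\, S_0,\dots,S_k\ \big|\ x_0y_0=y_0x_0,\quad x_{i-1}u=u\,y_{i-1}\ \ (1\le i\le k,\ u\in S_i)\,\big\ra .
\]

\subsection{The link}
The presentation complex $K$ of $M$ is a square complex with one vertex. Let $L$ be the link of that vertex, and write $u^-,u^+\in L$ for the initial and terminal ends of the loop $u$. Reading off the four corners of each square shows that $L$ is the simplicial graph in which
\begin{itemize}
\item[(a)] both ends of $x_0$ are joined to both ends of $y_0$;
\item[(b)] for $u\in S_i$ with $i\ge1$, the vertex $u^-$ is joined to both ends of $x_{i-1}$, and $u^+$ is joined to both ends of $y_{i-1}$.
\end{itemize}

\subsection{Free-by-cyclic structure}
Let $M^{(i)}$ be the group presented by the letters of level at most $i$ and the relations among them. Let $F^{(i)}$ be the kernel of the homomorphism $M^{(i)}\to\Z$ sending every letter to $1$. Put
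\[
e=y_0x_0^{-1},\qquad w_u=u\,y_{i-1}^{-1}\quad(u\in S_i,\ i\ge1).
\]

\begin{prop}\label{prop:fbc}
The group $F^{(i)}$ is free with basis $\{e\}\cup\{w_u\mid u\in S_1\cup\dots\cup S_i\}$.
\end{prop}

\begin{proof}
This is clear for $M^{(0)}=\la e\ra\times\la x_0\ra$. Let $i\ge1$, and write $x=x_{i-1}$, $y=y_{i-1}$. Then $M^{(i-1)}=F^{(i-1)}\rtimes\la x\ra$. For $u\in S_i$, the substitution $u=w_uy$ turns the relation $xu=uy$ into
\begin{equation}\label{eq:w}
xw_u=w_uy,\qquad\text{that is,}\qquad xw_ux^{-1}=w_u\cdot yx^{-1}.
\end{equation}
Since $yx^{-1}\in F^{(i-1)}$, these formulas extend the action of $x$ on $F^{(i-1)}$ to an automorphism of $F^{(i-1)}*F(w_u\mid u\in S_i)$. The rewritten presentation of $M^{(i)}$ is that of the mapping torus of this automorphism, and the claim follows by induction.
\end{proof}

In particular, each $M^{(i)}$ is a subgroup of $M$, and $F=F^{(k)}$ is free of rank $r$. We measure lengths in $F$ using the basis above. Setting $t=x_0$ and $\phi(g)=tgt^{-1}$ for $g\in F$, we obtain
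\[
M=F\rtimes_\phi\la t\ra .
\]

\section{Constructing a special cover}\label{sec:cover}

\subsection{The defining graph and its symmetries}
By (a) and (b), the two ends of $x_0$ have the same neighbors in $L$, and so do the two ends of $y_0$. Let $\Delta$ be the simplicial graph obtained from $L$ by identifying each of these two pairs and merging parallel edges. It has $2r$ vertices. Writing $[\alpha]$ for the image of a vertex $\alpha$ of $L$, we have
\begin{equation}\label{eq:adj}
\alpha,\beta\text{ are adjacent in }L\iff[\alpha],[\beta]\text{ are adjacent in }\Delta .
\end{equation}
One edge of $\Delta$ joins the two vertices of level $0$, and all the others join consecutive levels. A triangle would have to use the exceptional edge, whose endpoints have no common neighbor. So $\Delta$ has no triangles.

For $1\le i\le k$, let $\sigma_i$ be the involution of the vertex set of $\Delta$ which changes the sign at level $i$ and the letter at level $i-1$:
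\[
[u^-]\leftrightarrow[u^+]\quad(u\in S_i),\qquad [x_{i-1}^{\pm}]\leftrightarrow[y_{i-1}^{\pm}].
\]
It fixes all other vertices, and it preserves the exceptional edge. By (b), a vertex of level $j$ is adjacent to a vertex of level $j-1$ exactly when the sign of the former and the letter of the latter form the pair $(-,x)$ or $(+,y)$. The map $\sigma_i$ changes both entries of this pair if $j=i$, and neither if $j\ne i$. Hence $\sigma_i$ is an automorphism of $\Delta$. Changes of sign commute with changes of letter, so we get an action on $\Delta$ of the group $Q=(\Z/2)^k$ with basis $\sigma_1,\dots,\sigma_k$. Put $\sigma_0=1$.

\subsection{The cover}
Sending each letter of level $i$ to $\sigma_i$ respects the relations of $M$, and so defines an epimorphism $\rho\colon M\to Q$. Let $\widehat K\to K$ be the cover corresponding to $H=\ker\rho$. Its vertex set is $Q$. For $q\in Q$ and $u\in S_i$, it has an edge $(q,u)$ from $q$ to $q\sigma_i$.

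\begin{prop}\label{prop:special}
The complex $\widehat K$ is special, and $H$ embeds in $A(\Delta)$.
\end{prop}

\begin{proof}
Label the edge $(q,u)$ by the vertex $q[u^-]$ of $\Delta$.

Consider a square over the relation $xu=uy$, where $u\in S_i$, $x=x_{i-1}$ and $y=y_{i-1}$. It is bounded by two paths
\[
(q,x)\,(q\sigma_{i-1},u)\qquad\text{and}\qquad(q,u)\,(q\sigma_i,y).
\]
Since $\sigma_{i-1}[u^-]=[u^-]$ and $\sigma_i[y^-]=[x^-]$, these paths read $ab$ and $ba$, where $a=q[x^-]$ and $b=q[u^-]$ are adjacent in $\Delta$. Likewise, a square over $x_0y_0=y_0x_0$ reads $ab=ba$ with $a=q[x_0^-]$ and $b=q[y_0^-]$, which are adjacent. So the labels define a combinatorial map $f\colon\widehat K\to\Sigma_\Delta$.

The link of a vertex $q$ of $\widehat K$ is a copy of $L$. For $u\in S_i$, its vertex $u^-$ is the initial end of the edge $(q,u)$, labeled $q[u^-]$. Its vertex $u^+$ is the terminal end of the edge $(q\sigma_i,u)$, labeled $q\sigma_i[u^-]=q[u^+]$; this also holds for $i=0$. Thus $f$ sends each vertex $\alpha$ of $L$ to an end of the loop $q[\alpha]$, initial or terminal according to the sign of $\alpha$. This map is injective, because $[\alpha]$ and the sign of $\alpha$ determine $\alpha$. The images of $\alpha$ and $\beta$ are adjacent exactly when $q[\alpha]$ and $q[\beta]$ are adjacent in $\Delta$. As $q$ acts by an automorphism, \eqref{eq:adj} shows that this happens exactly when $\alpha$ and $\beta$ are adjacent in $L$. Theorem~\ref{thm:loc} therefore applies.
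\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Propositions~\ref{prop:U} and~\ref{prop:L} below, which use only section~\ref{sec:groups}, show that $\phi$ has degree $k$.

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:fbc} we have $M_{k,r}\cong F_r\rtimes_\phi\Z$, and $\gr_\phi(n)\sim n^k$ by Lemma~\ref{lem:deg}. The subgroup $H=\pi_1(\widehat K)$ has index $2^k$, and the compact square complex $\widehat K$ is special by Proposition~\ref{prop:special}.
\end{proof}

\begin{proof}[Proof of Corollary A]
Take $r=2k$, so that $\Delta$ has $4k$ vertices. Since $\rho(t)=\sigma_0=1$, the subgroup $H$ contains $t$. Hence $H=N\rtimes_\psi\la t\ra$, where $N=F\cap H$ has finite index in $F$ and $\psi=\phi|_N$. By Lemma~\ref{lem:deg}, $\psi$ has degree $k$ and $\gr_\psi(n)\sim n^k$. By Proposition~\ref{prop:special}, $H$ embeds in $A(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
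For $d=1$ and $d=2$ use the RAAGs $\Z$ and $\Z^2$. For $d\ge3$, put $k=d-2$ and take $H=N\rtimes_\psi\la t\ra$ as in the previous proof. By Proposition~\ref{prop:double}, its double $D$ is a finitely presented group with Dehn function $\simeq n^d$, and
\[
D\le H\times F_2\le A(\Delta)\times F_2 .
\]
The last group is the RAAG on the join of $\Delta$ with two non-adjacent vertices. It has dimension $3$ and $4k+2=4d-6$ generators.
\end{proof}

\section{Growth of $\phi$}\label{sec:phi}

\subsection{The upper bound}

\begin{prop}\label{prop:U}
For $0\le i\le k$ there is a constant $C_i$ such that $|\phi^n(g)|\le C_i|g|(1+|n|)^i$ for all $g\in F^{(i)}$ and $n\in\Z$. In particular, $\phi$ satisfies \eqref{U}.
\end{prop}

\begin{proof}
We induct on $i$; it suffices to treat basis elements $g$. The case $i=0$ holds because $\phi(e)=e$. Let $w=w_u$ with $u\in S_i$ and $i\ge1$. Since $tx_{i-1}^{-1}\in F^{(i-1)}$, formula \eqref{eq:w} gives $\phi(w)=awb$ for some $a,b\in F^{(i-1)}$. Hence, for $n\ge1$,
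\[
\phi^n(w)=\phi^{n-1}(a)\cdots\phi(a)\,a\cdot w\cdot b\,\phi(b)\cdots\phi^{n-1}(b).
\]
By induction this has length at most $1+C_{i-1}(|a|+|b|)\,n^i$. The same argument applies to negative powers, because $\phi^{-1}(w)=\phi^{-1}(a^{-1})\,w\,\phi^{-1}(b^{-1})$ and $F^{(i-1)}$ is normalized by $t$.
\end{proof}

\subsection{The lower bound}
For $0\le i<k$ and $n\ge1$, put $E_i(n)=y_i^nx_i^{-n}\in F^{(i)}$. Iterating the relation $x_{i-1}w_u=w_uy_{i-1}$ from \eqref{eq:w} gives
\begin{equation}\label{eq:E}
x_{i-1}^n\,w_u\,x_{i-1}^{-n}=w_uE_{i-1}(n)\qquad(1\le i\le k,\ u\in S_i).
\end{equation}

\begin{lem}\label{lem:E}
We have $|E_i(n)|\ge\binom n{i+1}$ for $0\le i<k$ and $n\ge1$.
\end{lem}

\begin{proof}
For $i=0$ we have $E_0(n)=e^n$. Let $i\ge1$, and write $x=x_{i-1}$, $y=y_{i-1}$ and $E=E_{i-1}$. For $u\in S_i$ we have $x^{j-1}ux^{-j}=x^{j-1}w_uyx^{-j}=w_uE(j)$. Multiplying these elements for $j=1,\dots,n$ gives
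\[
u^nx^{-n}=w_uE(1)\,w_uE(2)\cdots w_uE(n).
\]
Apply this to $u=y_i$ and to $u=x_i$. Since $E_i(n)=(y_i^nx^{-n})(x_i^nx^{-n})^{-1}$, the two factors $E(n)$ cancel, leaving
\[
E_i(n)=\big(w_{y_i}E(1)\cdots w_{y_i}E(n-1)\,w_{y_i}\big)\big(w_{x_i}E(1)\cdots w_{x_i}E(n-1)\,w_{x_i}\big)^{-1}.
\]
There is no further cancellation, since $w_{x_i}$ and $w_{y_i}$ are distinct basis elements which do not occur in any $E(j)$. So, by induction,
\[
|E_i(n)|=2n+2\sum_{j=1}^{n-1}|E_{i-1}(j)|\ \ge\ \sum_{j=1}^{n-1}\binom ji=\binom n{i+1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:L}
Let $v=w_u$ with $u\in S_k$. Then $|\phi^n(v^p)|\ge p\binom nk$ for all $n,p\ge1$. In particular, $\phi$ satisfies \eqref{L}.
\end{prop}

\begin{proof}
Since $t^nx_{k-1}^{-n}\in F$, formula \eqref{eq:E} shows that $\phi^n(v)$ is conjugate in $F$ to $vE_{k-1}(n)$. This word is cyclically reduced, because the basis element $v$ does not occur in $E_{k-1}(n)$. Therefore $|\phi^n(v^p)|\ge p\,|E_{k-1}(n)|$, and Lemma~\ref{lem:E} finishes the proof.
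\end{proof}

\section{Open questions}\label{sec:open}

Our construction spends two generators on each degree of growth. The hydra groups~\cite{DR} reach degree $k$ with a fiber of rank $k+1$, but the argument of section~\ref{sec:cover} does not apply to them. We do not know the answer to the first question below. The second is asked in~\cite{BS}, and our examples do not address it.

\begin{que}
Is there, for every $k$, a virtually special group $F_{k+1}\rtimes_\phi\Z$ in which $\phi$ has degree $k$?
\end{que}

\begin{que}
Can the Dehn function of a finitely presented subgroup of a RAAG grow faster than exponentially, or be subexponential without being polynomial?
\end{que}

\end{document}
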